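# System-size expansion of general non-Markovian jump processes to all orders: factorial bounds and an exponentially accurate solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanazawa and Sornette derived the generalized Langevin equation (GLE) as the formal leading order of a system-size expansion for history-dependent jump processes. We construct this expansion to all orders and prove its validity. The intensity may be any locally analytic functional of the history with kernels of finite total variation, and only linear stability is required. No sign condition or decay rate is imposed on the memory. For jumps of size $\varepsilon$, the $\ell$-loop term of the cumulant generating functional is bounded by $C^{\ell+1}\ell!$. Optimal truncation leaves an error $e^{-c/\varepsilon}$, uniformly up to times $e^{c/\varepsilon}$. The factorial growth and both exponential scales are optimal up to constants. As applications, we obtain the GLE with the optimal error $O(\sqrt\varepsilon)$, and identities between Kramers–Moyal coefficients that every time-reversal-symmetric model must satisfy, whatever its Markovian embedding.

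## I. Introduction

Jump processes whose rates depend on their past are used in many fields.

- **Physics:** a particle in a complex fluid retains a memory of earlier collisions, usually modelled by the GLE [1].
- **Chemistry and biology:** reactions with distributed delays describe gene regulation and epidemics [2].
- **Neuroscience and finance:** spikes and trades are modelled by nonlinear Hawkes processes [3,4].

Such models are rarely solvable. Without memory, the standard tool is van Kampen's system-size expansion [5], which yields the Langevin equation and its corrections.

Kanazawa and Sornette [4] carried this tool over to general one-dimensional non-Markovian jump processes. From a field master equation they obtained the GLE in the small-jump limit. Their calculation is formal and stops at the Gaussian order. It assumes that the memory is a positive mixture of exponentials, and it sets aside tails slower than $1/t$. They listed the higher orders, time-reversal symmetry and the fluctuation-dissipation relation as open issues.

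In this report we solve the small-jump problem to all orders, with a proved remainder. The main difficulty is that long memory leaves no spectral gap, so estimates based on exponential relaxation are unavailable. We instead iterate an exact identity for linear forecasts of the path. Summing over the time orderings of the resulting diagrams gives bounds that involve the response function only through its integral and its total variation.

Section II fixes the notation and Sec. III reviews earlier work. Section IV defines the model and its diagrams. Section V states and proves the main theorem. Sections VI and VII apply it to the GLE and to time reversal. Section VIII discusses its limits and Sec. IX concludes. Two appendices contain the basic estimates.

## II. Mathematical notation

Random variables carry a hat and $\langle\cdot\rangle$ is the ensemble average. We write $\langle\hat A;E\rangle:=\langle\hat A\,\mathbf 1_E\rangle$ and $\|\hat A\|_q:=\langle|\hat A|^q\rangle^{1/q}$.

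A *history* is a bounded Borel function $h$ on $[0,\infty)$, with supremum norm $\|h\|_\infty$. For a finite measure $a$ on $[0,\infty)^l$, $\|a\|$ is its total variation and

$$a(h):=\int h(\tau_1)\cdots h(\tau_l)\,a(d\boldsymbol\tau),\qquad \tilde a(\boldsymbol\omega):=\int e^{-i\boldsymbol\omega\cdot\boldsymbol\tau}a(d\boldsymbol\tau).$$

For $l=0$, $a$ is a number. Unless stated otherwise, the positive constants $c$ and $C$ depend only on the parameters $B$ and $\rho$ of Sec. IV B.

## III. Literature review: the system-size expansion

### A. Markovian processes

Kurtz [6] proved the Gaussian approximation on bounded time intervals. Prodhomme [7] extended it to very long times near a stable equilibrium. Gast, Bortolussi and Tribastone [8] established corrections to transient and steady averages at fixed order in the inverse system size. Thomas *et al.* [9] formulated the expansion through Feynman rules of Martin–Siggia–Rose type [10].

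### B. Processes with memory

Brett and Galla [2] formally derived the linear-noise approximation for reactions with distributed delays. Ocker *et al.* [3] developed a formal loop expansion for nonlinear spiking networks. For Hawkes processes there are rigorous fluctuation and large-deviation theorems on bounded time intervals [11], and stability results for polynomially long times [12].

After Ref. [4], Kanazawa and Dechant [13] formulated time-reversal symmetry through a Fourier embedding, and Zheng and Lu [14] derived exact fluctuation-response relations. These two works do not estimate the system-size expansion.

### C. Goal of this report

Diagrams of the kind used below are thus familiar as formal objects. We know of no earlier bound on their large-order growth, or on the remainder, for general history-dependent intensities. Our goals are:

1. to prove such bounds, uniformly in time;
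2. to deduce the accuracy of the GLE and the first constraints on time reversal beyond it.

## IV. Non-Markovian model and formulation

### A. Small-jump process

We use the slow time of Ref. [4]. Let $\hat H_t(\tau):=\hat v_{t-\tau}$ for $\tau>0$ and $\hat H_t(0):=\hat v_{t-}$.

> For $t>0$, the piecewise constant path $\hat v_t$ jumps by $\varepsilon Y$ at rate $\varepsilon^{-1}W[dY|\hat H_t]$. For $t\le0$ it equals a given bounded Borel function $\varphi(t)$.

The Kramers–Moyal (KM) coefficients are $\mathcal A_k[h]:=\int Y^kW[dY|h]$.

### B. Assumptions

> There is a constant $B\ge1$ such that the following conditions hold for $\|h\|_\infty\le1/B$.
>
> 1. **Jump tails.** $\int e^{|Y|/B}\,W[dY|h]\le B$.
> 2. **Analyticity.** For $k\ge1$ and $l\ge0$ there are a signed measure $a_{kl}$ and a positive measure $b_{kl}$ on $[0,\infty)^l$ with $\|a_{kl}\|+\|b_{kl}\|\le k!\,B^{k+l}$, such that for every $l_0\ge0$
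> $$\Big|\mathcal A_k[h]-\sum_{l<l_0}a_{kl}(h)\Big|\le b_{kl_0}(|h|).\tag{1}$$
> 3. **Linear stability.** $a_{10}=0$ and, with $\mu:=-a_{11}$,
> $$\Delta(\lambda):=\lambda+\int e^{-\lambda\tau}\mu(d\tau)\ne0\qquad\text{for }\operatorname{Re}\lambda\ge0.\tag{2}$$

Nothing is assumed about larger histories. We write $\sigma^2:=a_{20}$ and take $a_{12}$ symmetric without loss of generality.

Assumptions 1 and 2 hold whenever $W$ is a power series,

$$W[dY|h]=\sum_{l\ge0}\int h(\tau_1)\cdots h(\tau_l)\,w_l(dY,d\boldsymbol\tau),\qquad\int e^{|Y|/B_0}\,d|w_l|\le B_0^{l+1},$$

with $B_0\ge1$. Indeed, take $B=3B_0^2$ and $a_{kl}=\int Y^kw_l(dY,\cdot)$. Let $b_{kl_0}$ be the sum over $l\ge l_0$ of $B^{l_0-l}$ times the marginal of $|a_{kl}|$ on the first $l_0$ coordinates.

The Laplace fields of Ref. [4] are

$$\hat z_t(u)=\hat v_t-u\int_0^\infty e^{-u\tau}\hat v_{t-\tau}\,d\tau ,$$

which are linear functionals of norm $2$. Power series in $\hat v_t$ and $\hat z_t(u)$ with geometrically bounded $L^1$ kernels are therefore covered. Reference [4] takes the linear drift $-\gamma\hat v_t-\int\Upsilon(u)\hat z_t(u)\,du$, with $\gamma>0$ and integrable $\Upsilon>0$. Then

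$$\Delta(\lambda)=\lambda+\gamma+\int_0^\infty\frac{\lambda\,\Upsilon(u)}{\lambda+u}\,du$$

has real part at least $\gamma$, so Eq. (2) holds. The memory kernel $\int\Upsilon(u)e^{-ut}du$ need not be integrable: $\Upsilon=u^{-1/2}e^{-u}$ gives a $t^{-1/2}$ tail. Our assumptions also allow oscillating kernels and discrete delays.

The *response function* $r$ solves

$$r'(t)=-\int r(t-\tau)\,\mu(d\tau),\qquad r(0)=1,\qquad r(t)=0\ \ (t<0).$$

For a finite measure $\mu$, the Paley–Wiener theorem states that $r$ is integrable if and only if Eq. (2) holds [15, Ch. 3, Thm. 3.5]. Then $r'$ is integrable and $r(t)\to0$. We set

$$\rho:=\max\Big\{\int_0^\infty|r|\,dt,\ 1+\int_0^\infty|r'|\,dt\Big\}\ \ge\ \sup|r|.$$

Let $x(t)$ solve the same linear equation with $x=\varphi$ for $t\le0$. For $t>0$,

$$x(t)=r(t)\varphi(0)-\int_0^tdu\,r(t-u)\int_{(u,\infty)}\varphi(u-\tau)\,\mu(d\tau).$$

Hence $x(t)\to0$, and $|x|\le C_0\|\varphi\|_\infty$ with $C_0:=\rho(1+B^2)$. Finally, define the exit time

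$$\hat T:=\inf\{t>0:|\hat v_t|>\delta\},\qquad\delta:=\frac1{2\rho B^3}.$$

For $\|\varphi\|_\infty\le\delta$, the total rate is at most $B/\varepsilon$ up to $\hat T$, so the process is well defined until then.

### C. Feynman rules

> A *diagram* has $n$ external legs, with times $t_1,\dots,t_n$, and vertices labelled $1,\dots,N$.
>
> 1. Vertex $j$ has a time $s_j>0$ and a type $(k_j,l_j)$. All types with $k\ge1$, $l\ge0$ are allowed except $(1,0)$ and $(1,1)$.
> 2. It *creates* $l_j$ numbered legs with times $s_j-\tau_{j,1},\dots,s_j-\tau_{j,l_j}$.
> 3. It *absorbs* a set of $k_j$ legs. An absorbed leg with time $t$ gives the factor $r(t-s_j)$. Each leg is absorbed at most once. Directed cycles, including self-absorption, are forbidden.
> 4. A leg that is not absorbed is *open*. An open leg with time $t$ gives the factor $x(t)$.
> 5. The *value* is the product of these factors, integrated against $\prod_jds_j\,a_{k_jl_j}(d\boldsymbol\tau_j)$ and divided by $N!$.

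A diagram with $m$ open legs has *power* $p$ and *order* $P$, defined by

$$p:=\sum_j(k_j-1),\qquad P:=2p+m.$$

Consider the graph whose nodes are the vertices and external legs, and whose edges are the absorptions. If it is connected, it has $\ell=p-n+1$ loops.

Let $J$ be a complex measure. Sum the values of the connected diagrams with given $n,\ell,m$, integrate against $J(dt_1)\cdots J(dt_n)/n!$, and call the result $\Psi_{n\ell m}[J]$. The $\ell$-loop functional is

$$\Psi_\ell[J]:=\sum_{n\ge1,\ m\ge0}\Psi_{n\ell m}[J].$$

## V. Asymptotic solution to all orders

### A. Main result

> **Theorem 1.** Under Assumptions 1–3, there are $\eta,c,C>0$, depending only on $B$ and $\rho$, with the following property. Let $\varepsilon\le c$, $\|\varphi\|_\infty\le\eta$ and $0<T\le e^{c/\varepsilon}$. Let $J$ be a complex measure on $[0,T]$ with $\|J\|\le\eta$. Then:
>
> (a) $\operatorname{Prob}(\hat T\le T)\le e^{-c/\varepsilon}$.
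>
> (b) The series defining $\Psi_\ell$ converges absolutely, and $|\Psi_\ell[J]|\le C^{\ell+1}\ell!\,\|J\|$.
>
> (c) For every integer $1\le L\le c/\varepsilon$,
> $$\bigg|\ln\Big\langle e^{\varepsilon^{-1}\int\hat v_tJ(dt)}\ \Big|\ \hat T>T\Big\rangle-\sum_{\ell<L}\varepsilon^{\ell-1}\Psi_\ell[J]\bigg|\le C^{L+1}L!\,\varepsilon^{L-1}+e^{-c/\varepsilon}.\tag{3}$$
> The logarithm is the analytic branch that vanishes at $J=0$.

For $L=\lfloor\min\{c,1/(2C)\}/\varepsilon\rfloor$, the right-hand side of Eq. (3) is exponentially small in $1/\varepsilon$. The initial history may have a size independent of $\varepsilon$. The intensity $W$ may itself depend on $\varepsilon$, provided that $B$ and $\rho$ stay bounded.

### B. Derivation

We first derive an exact identity for moments. We then iterate it, and finally take the logarithm.

#### 1. Forecast process

Set $\mathcal A_1^\circ[h]:=\mathcal A_1[h]+\mu(h)$, and $\mathcal A_k^\circ:=\mathcal A_k$ for $k\ge2$. Introduce the martingale

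$$\hat{\mathcal M}_t:=\hat v_{t\wedge\hat T}-\hat v_0-\int_0^{t\wedge\hat T}\mathcal A_1[\hat H_u]\,du,$$

extended by zero to $t<0$. The linear forecast of $\hat v_t$ made at time $s$ is

$$\hat X_s(t):=x(t)+\int_{(0,s]}r(t-u)\,d\hat{\mathcal M}_u+\int_0^{s\wedge\hat T}r(t-u)\,\mathcal A_1^\circ[\hat H_u]\,du.\tag{4}$$

A similar two-time process is used for Volterra diffusions in Ref. [16]. Before the exit, $d\hat{\mathcal M}_u+\mathcal A_1^\circ du=d\hat v_u+\mu(\hat H_u)\,du$. Variation of constants therefore gives

$$\hat X_s(t)=\hat v_t\qquad\text{for }t\le s\wedge\hat T.\tag{5}$$

Appendix A proves the following bounds.

> **Lemma 1.** If $\|\varphi\|_\infty\le\delta/(4C_0)$ and $\varepsilon$ is small, then for all $q\ge1$ and $T>0$,
> $$\beta_q:=\sup_{s,t}\|\hat X_s(t)\|_q\le C\big(\|\varphi\|_\infty+\sqrt{\varepsilon q}+\varepsilon q\big),$$
> $$\pi_T:=\operatorname{Prob}(\hat T\le T)\le(T+1)\,e^{-c_1/\varepsilon}.$$

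This gives part (a). From now on $T\le e^{c_1/(2\varepsilon)}$, so that $\pi_T\le2e^{-c_1/(2\varepsilon)}$.

As a function of $s<\hat T$, $\hat X_s(t)$ jumps by $\varepsilon Yr(t-s)$ and has drift $r(t-s)\mu(\hat H_s)$. Apply the product rule and replace the jumps by their compensator. Lemma 1 and Assumption 1 ensure integrability. We obtain

$$\Big\langle\prod_{i=1}^n\hat X_s(t_i)\Big\rangle=\prod_{i=1}^nx(t_i)+\int_0^sdu\sum_{S\ne\emptyset}\varepsilon^{|S|-1}\prod_{i\in S}r(t_i-u)\,\Big\langle\mathcal A^\circ_{|S|}[\hat H_u]\prod_{i\notin S}\hat X_u(t_i);\ u<\hat T\Big\rangle,\tag{6}$$

where $S$ runs over subsets of $\{1,\dots,n\}$.

Let $\hat h_u(\tau):=\hat X_u(u-\tau)$. By Eq. (5), $\hat h_u=\hat H_u$ for $u<\hat T$ outside the jump times. For almost every $u$, Eq. (1) thus gives

$$\mathbf 1_{u<\hat T}\,\mathcal A_k^\circ[\hat H_u]=\sum_{l<l_0}{}'\,a_{kl}(\hat h_u)+\hat U-\mathbf 1_{u\ge\hat T}\sum_{l<l_0}{}'\,a_{kl}(\hat h_u),\qquad|\hat U|\le b_{kl_0}(|\hat h_u|).\tag{7}$$

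The prime omits the types $(1,0)$ and $(1,1)$, and we require $l_0\ge2$ when $k=1$. We call the three parts of Eq. (7) the *polynomial*, *Taylor* and *exit* terms.

#### 2. Expansion of the moments

Appendix B proves the following bound, which contains no time horizon.

> **Lemma 2.** Every diagram with $n\ge1$ satisfies
> $$\sum_j(k_j+l_j-2)=P-n\ge0,\qquad N\le3P/2.\tag{8}$$
> Replace $r$ by $|r|$, $x$ by $1$ and $a_{kl}$ by $|a_{kl}|+b_{kl}$ in the Feynman rules. Then the values of all diagrams with given $n,p,m$ sum to at most $C_1^P\,p!$, uniformly in $t_1,\dots,t_n$.

Fix an integer $M\le1/\varepsilon$ and put $\alpha:=\|\varphi\|_\infty+\sqrt{\varepsilon M}$. We claim that there is a constant $C_2$ such that, for $C_2\alpha\le1/2$, $n<M$ and $t_i\in[0,T]$,

$$\bigg|\Big\langle\prod_{i=1}^n\hat v_{t_i};\ \hat T>T\Big\rangle-\sum_{\text{diagrams with }P<M}\varepsilon^p\times\text{value}\bigg|\le2(C_2\alpha)^M+3\pi_T^{1/2}.\tag{9}$$

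The case $n=0$ is immediate. For $n\ge1$, start from $\langle\prod_i\hat X_T(t_i)\rangle$ and iterate Eqs. (6) and (7).

At each stage a term is a diagram with ordered times $s_1>\dots>s_N$, whose open legs carry the average of a product of forecasts $\hat X_{s_N}$. Suppose its order is $P<M$. Apply Eq. (6) to that average. The first term evaluates the open legs on $x$ and finishes the diagram. Each set $S$ of size $k$ adds a vertex, for which we use Eq. (7) with

$$l_0=\max\{0,\ M-P-k+2\}.$$

This choice gives $l_0\ge2$ for $k=1$. There are three outcomes.

- A polynomial term has order $P+k+l-2<M$. It is expanded further.
- A Taylor term is bounded by a diagram whose last vertex has type $(k,l_0)$ and carries $b_{kl_0}$. Since $k\le m\le P$, its order lies in $[M,2M]$. It is set aside.
- An exit term has order below $M$ and contains an indicator bounded by $\mathbf 1_{\hat T\le T}$. It is set aside.

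The iteration stops because $N\le3P/2$. Within each of the three classes, different terms correspond to different ordered diagrams.

We now remove the time ordering. In the sector $s_1>\dots>s_N$, causality of $r$ lets vertex $j$ absorb only external legs and legs of vertices $i<j$. These are exactly the diagrams generated by the iteration. After summation over labelled diagrams, all $N!$ sectors contribute equally, which cancels the factor $1/N!$. The finished terms therefore add up to the sum in Eq. (9). For the same reason, Lemma 2 applies to the terms set aside.

By Hölder's inequality, the Taylor terms with given $p,m$ total at most $\varepsilon^pC_1^Pp!\,\beta_m^m$. The exit terms total at most $\varepsilon^pC_1^Pp!\,\beta_{2m}^m\pi_T^{1/2}$. In both cases $p\le M$, and only moments of order $q\le2M$ occur. Hence

$$\varepsilon^pp!\le(\varepsilon M)^p\le\alpha^{2p},\qquad\beta_q\le C\alpha.$$

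There are at most $P+1$ pairs $(p,m)$ of order $P$. For a suitable $C_2$, the Taylor terms are therefore bounded by $\sum_{P\ge M}(C_2\alpha)^P$, and the exit terms by $\pi_T^{1/2}\sum_{P\ge0}(C_2\alpha)^P$.

Finally, Eq. (5) shows that $\langle\prod_i\hat X_T(t_i)\rangle$ differs from $\langle\prod_i\hat v_{t_i};\hat T>T\rangle$ by at most $\beta_{2n}^n\pi_T^{1/2}\le\pi_T^{1/2}$. This proves Eq. (9).

#### 3. Passage to the logarithm

A connected diagram has $p=n+\ell-1$. Lemma 2 and $(n+\ell-1)!\le2^{n+\ell}n!\,\ell!$ give

$$|\Psi_{n\ell m}[J]|\le\ell!\,C_3^\ell\,(C_3\|J\|)^n(C_3\|\varphi\|_\infty)^m,\qquad C_3:=2C_0C_1^2.\tag{10}$$

This proves part (b) once $C_3\eta\le1/8$.

Choose $c_2\le1$ with $C_2\sqrt{c_2}\le1/4$ and $C_3c_2\le1/4$, and set $M=\lfloor c_2/\varepsilon\rfloor$. For small $\varepsilon$ we have $\varepsilon M\ge c_2/2$. We choose $\eta$ last. It must at least satisfy

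$$\eta\le\min\Big\{\frac{\delta}{4C_0},\ \frac1{4C_2},\ \frac1{8C_3},\ \frac{c_2}{4e}\Big\}.$$

Let $G:=\langle e^{\varepsilon^{-1}\int\hat v\,dJ};\hat T>T\rangle$ and expand the exponential. Since $|\hat v_t|\le1$ on this event, the terms with $n\ge M$ total at most

$$\sum_{n\ge M}\Big(\frac{e\eta}{\varepsilon M}\Big)^n\le2^{1-M}.$$

Applying Eq. (9) to the other terms gives

$$\Big|G-\sum_{P<M}G_P\Big|\le e^{\eta/\varepsilon}\big(2^{2-M}+3\pi_T^{1/2}\big).\tag{11}$$

Here $G_0=1$, and $G_P$ is the sum of all diagrams of order $P$, weighted by $\varepsilon^{p-n}/n!$ and integrated against $J$.

A labelled diagram splits uniquely into connected components. By acyclicity, each component contains an external leg. Orders add and the integrals factorize. The exponential formula for labelled structures thus gives the identity of formal power series

$$\sum_{P\ge0}\zeta^PG_P=\exp\sum_{P\ge1}\zeta^PF_P,\qquad F_P:=\sum_{2(n+\ell-1)+m=P}\varepsilon^{\ell-1}\Psi_{n\ell m}[J].$$

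For $\ell\le M/2$ we have $\ell!\,(4C_3\varepsilon)^\ell\le2^{-\ell}$. Equation (10) then implies

$$\sum_{\ell\le M/2}\ \sum_{n,m}2^{2(n+\ell-1)+m}\,\varepsilon^{\ell-1}|\Psi_{n\ell m}|\le\Xi:=\frac{32C_3\eta}{\varepsilon}.\tag{12}$$

Since $P<M$ forces $\ell<M/2$, the polynomial $F(\zeta):=\sum_{P<M}\zeta^PF_P$ satisfies $|F|\le\Xi$ on $|\zeta|\le2$.

The entire function $e^{F(\zeta)}$ has Taylor coefficients $G_P$ for $P<M$. By Cauchy's estimate, its other coefficients are at most $2^{-P}e^\Xi$. Combining this with Eq. (11) yields

$$\big|Ge^{-F(1)}-1\big|\le e^{\Xi+\eta/\varepsilon}\big(2^{2-M}+3\pi_T^{1/2}\big)+2^{1-M}e^{2\Xi}.$$

The constants $c_1$ and $c_2$ do not depend on $\eta$. We can therefore fix $\eta$ so small that the right-hand side is exponentially small in $1/\varepsilon$. Dividing $G$ by $1-\pi_T$, we conclude that

$$\ln\Big\langle e^{\varepsilon^{-1}\int\hat v\,dJ}\ \Big|\ \hat T>T\Big\rangle=F(1)+O(e^{-c_3/\varepsilon}).\tag{13}$$

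It remains to compare $F(1)$ with the sum in Eq. (3), for $L\le M/2$. By Eq. (10), the terms of $F(1)$ with $\ell\ge L$ total at most

$$\varepsilon^{-1}\sum_{L\le\ell\le M/2}\ell!\,(C_3\varepsilon)^\ell\le2\,L!\,C_3^L\varepsilon^{L-1},$$

because successive terms decrease by a factor of at least two. The terms with $\ell<L$ that are missing from $F(1)$ have $P\ge M$. By Eq. (12), they total at most $2^{-M}\Xi$. Taking $c$ small enough proves part (c). ∎

### C. Remark: cumulants and the steady state

Apply Cauchy's formula to Eq. (3) with $J$ a combination of point masses. At fixed $n$ and $L$, the $n$th conditional cumulant of $\hat v$ equals the sum of connected diagrams with $\ell<L$, weighted by $\varepsilon^{n+\ell-1}$, up to $O(\varepsilon^{n+L-1})$.

Now translate all observation times by $t_0\to\infty$. Since $x(t)\to0$, dominated convergence removes the diagrams with open legs and extends the vertex times to the whole real line. The resulting *steady* coefficients do not depend on $\varphi$. They describe the process in the window $1\ll t_0\ll e^{c/\varepsilon}$.

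For example, the steady covariance is $\varepsilon Q_2+O(\varepsilon^2)$, and the steady mean is a one-loop effect:

$$Q_2(t)=\sigma^2\int_0^\infty r(s)\,r(s+|t|)\,ds,\qquad\langle\hat v\rangle=\frac{\varepsilon}{\Delta(0)}\int Q_2(\tau_1-\tau_2)\,a_{12}(d\boldsymbol\tau)+O(\varepsilon^2).$$

### D. Remark: optimality

**The factor $\ell!$ is attained.** For small $v=h(0)$, let the jumps $Y=\pm1$ have rates $1\pm(v^2/2-2v/3)$, and let $Y=\pm2$ have rates $1\pm v/12$. Then

$$\mathcal A_k=2+2^{k+1}\quad(k\text{ even}),\qquad\mathcal A_k=v^2+\frac{2^k-8}{6}\,v\quad(k\text{ odd}).$$

Thus $r(t)=e^{-t}$ and $\sigma^2=10$, and every steady diagram is nonnegative.

Take $n=1$ and keep only the time-ordered diagrams with $2\ell-1$ vertices of type $(1,2)$ followed by $\ell$ vertices of type $(2,0)$. With $m$ legs still open, the next time integral gives $1/m$. A $(1,2)$ vertex has $m$ possible attachments and contributes $1$. A $(2,0)$ vertex contributes $\sigma^2\binom m2/m=5(m-1)$. The $\ell$-loop coefficient of the mean is therefore at least $5^\ell(2\ell-1)!!\ge\ell!$, and the series diverges.

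**The exponential scales cannot be improved.** Suppose that jumps $Y\ge y_0>0$ have total intensity at least $w_0>0$ whenever $\|h\|_\infty\le1/B$, as in this example. A run of $j=\lceil2/(B\varepsilon y_0)\rceil+1$ such jumps forces the path out of that ball. In each unit interval, the conditional probability of leaving is thus at least

$$e^{-B/\varepsilon}\,\frac{(w_0/\varepsilon)^j}{j!}\ge e^{-C'/\varepsilon},$$

where $C'$ depends on $B,y_0,w_0$. So the path leaves by time $1$ with probability at least $e^{-C'/\varepsilon}$, and by time $e^{2C'/\varepsilon}$ with probability tending to one.

Outside the ball, $W$ is arbitrary: it may freeze the path, or reset it to zero. No approximation based on the $a_{kl}$ can therefore predict unconditioned averages beyond accuracy $e^{-O(1/\varepsilon)}$, or beyond times $e^{O(1/\varepsilon)}$.

**The stability condition is sharp, apart from marginal cases.** If $r$ is square integrable, its Laplace transform is analytic for $\operatorname{Re}\lambda>0$ and equals $1/\Delta$ there. A zero of $\Delta$ in this half-plane thus makes the Gaussian variance $\sigma^2\int_0^tr^2ds$ unbounded.

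## VI. Application 1: the generalized Langevin equation

### A. Optimal accuracy

Let $\hat V:=\hat v/\sqrt\varepsilon$ and $\varphi=\sqrt\varepsilon\,\Phi$, with $\|\Phi\|_\infty\le1$. With standard white Gaussian noise $\hat\xi^{\rm G}$, let $\hat V^{\rm G}$ solve

$$\frac{d\hat V_t^{\rm G}}{dt}=-\int\hat V^{\rm G}_{t-\tau}\,\mu(d\tau)+\sigma\hat\xi_t^{\rm G},\qquad\hat V_t^{\rm G}=\Phi(t)\quad(t\le0).\tag{14}$$

For the drift of Ref. [4], this is the GLE obtained there, with the auxiliary fields written in terms of the history.

> **Theorem 2.** Let $T\le e^{c/\varepsilon}$ and let $\nu$ be a real measure on $[0,T]$ with $\|\nu\|\le1$. Suppose that $\int\hat V^{\rm G}d\nu$ has variance $s^2\ge s_0^2>0$. Then
> $$\sup_y\bigg|\operatorname{Prob}\Big(\int\hat V\,d\nu\le y\Big)-\operatorname{Prob}\Big(\int\hat V^{\rm G}d\nu\le y\Big)\bigg|\le C(B,\rho,s_0)\sqrt\varepsilon,$$
> however the process is continued after $\hat T$.

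The rate is optimal. For integer $Y$, $\hat V_t$ lies on a lattice of spacing $\sqrt\varepsilon$. Its distribution function is then constant on intervals over which the Gaussian one changes by order $\sqrt\varepsilon$.

#### Derivation

Put $J=\sqrt\varepsilon\,w\,\nu$ in Eq. (13), with complex $|w|\le\eta/\sqrt\varepsilon$. By Eq. (10), the term $(n,\ell,m)$ is of size $\varepsilon^{\ell-1+(n+m)/2}|w|^n$.

The term $(1,0,0)$ has order $P=0<n$ and is absent. The term $(1,0,1)$ is a single open leg and gives $w\bar V$, where $\bar V$ is the mean of $\int\hat V^{\rm G}d\nu$. The term $(2,0,0)$ is a single $(2,0)$ vertex and gives $w^2s^2/2$. All other terms of $F(1)$ total $O(\sqrt\varepsilon(|w|+|w|^3))$.

The error in Eq. (13) is analytic in $w$ and vanishes at $w=0$. By the Schwarz lemma, it obeys the same bound. Hence

$$\ln\big\langle e^{w\int\hat Vd\nu}\,\big|\,\hat T>T\big\rangle=w\bar V+\tfrac12w^2s^2+O\big(\sqrt\varepsilon\,(|w|+|w|^3)\big).$$

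We now follow the standard quasi-powers argument [17]. Take $w=i\omega$ with $|\omega|\le\Omega:=c\min\{1,s_0^2\}/\sqrt\varepsilon$, for a small $c$. The last term is then at most $C+s^2\omega^2/4$ in modulus. The two characteristic functions therefore differ by at most

$$C\sqrt\varepsilon\,(|\omega|+|\omega|^3)\,e^{-s^2\omega^2/4}.$$

Esseen's inequality [18] bounds the distance between the distribution functions by the integral of this difference against $d\omega/(\pi|\omega|)$ over $|\omega|\le\Omega$, plus $C/(s\Omega)$. Both terms are $O(\sqrt\varepsilon)$. Removing the conditioning costs at most $e^{-c/\varepsilon}$. ∎

### B. Remark: finite smoothness

Analyticity is needed only for the large orders. The proof of Eq. (9) uses Eq. (1) for $k+l_0\le M-n+2$, together with the case $l_0=0$, which follows from Assumption 1.

Suppose that Eq. (1) holds only for $k+l_0\le3$, and take $M=n+1$. Every moment of $\hat V$ on $\{\hat T>T\}$ then still agrees with that of Eq. (14) up to $O(\sqrt\varepsilon)$, uniformly for $T\le e^{c/\varepsilon}$.

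### C. Remark: the fluctuation-dissipation relation

For the drift of Ref. [4], put $\tilde\kappa(\omega):=\int\Upsilon(u)(u+i\omega)^{-1}du$. In Fourier space, Eq. (14) reads

$$i\omega\hat V^{\rm G}=-\frac{\gamma}{1+\tilde\kappa}\,\hat V^{\rm G}+\frac{\sigma}{1+\tilde\kappa}\,\hat\xi^{\rm G}.$$

This is the form with memory friction and coloured noise that results from eliminating the fields. The fluctuation-dissipation relation at temperature $\Theta$ requires the noise spectrum to equal $2\Theta$ times the real part of the friction. That is,

$$\sigma^2=2\Theta\gamma\Big[1+\int_0^\infty\frac{u\,\Upsilon(u)}{u^2+\omega^2}\,du\Big]\qquad\text{for all }\omega\ne0.$$

For $\Upsilon\ge0$, the integral decreases strictly in $|\omega|$ unless $\Upsilon=0$. In this representation, the relation therefore holds at some temperature if and only if there is no memory.

This failure does not signal irreversibility. A centred stationary scalar Gaussian process is always reversible [19], and Mori's division into friction and noise satisfies the relation by construction [20]. Irreversibility of the path can only be seen beyond the GLE.

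## VII. Application 2: time-reversal symmetry beyond the Gaussian order

Let $\sigma^2>0$. Time reversal maps $\hat v_t$ to $\chi\hat v_{-t}$, with $\chi=+1$ for a position and $\chi=-1$ for a velocity. By Sec. V C, the steady third cumulant of $\hat v$ is $\varepsilon^2Q_3(t_1,t_2,t_3)+O(\varepsilon^3)$.

For $\omega_1+\omega_2+\omega_3=0$, write $\Delta_j:=\Delta(i\omega_j)$. Summing over the three cyclic permutations $(j,k,l)$ of $(1,2,3)$, define

$$\Gamma:=a_{30}\Delta_1\Delta_2\Delta_3+\sigma^2\sum\Delta_j\Delta_k\,\tilde a_{21}(\omega_l)+2\sigma^4\sum\Delta_j\,\tilde a_{12}(\omega_k,\omega_l).$$

> **Theorem 3.** The leading bispectrum is
> $$\iint Q_3(t_1,t_2,0)\,e^{i\omega_1t_1+i\omega_2t_2}\,dt_1dt_2=\frac{\Gamma}{|\Delta_1\Delta_2\Delta_3|^2}.\tag{15}$$
> $Q_3$ is invariant under time reversal if and only if $\Gamma$ is real (for $\chi=+1$) or purely imaginary (for $\chi=-1$). Invariance requires
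> $$\chi=+1:\qquad a_{30}=0\ \text{ and }\ a_{21}\text{ is concentrated at }\tau=0;\tag{16}$$
> $$\chi=-1:\qquad a_{20}\,a_{21}=a_{30}\,a_{11}.\tag{17}$$

For a velocity, Eq. (17) states that

$$\mathcal A_2\,\frac{\delta\mathcal A_2}{\delta h(\tau)}=\mathcal A_3\,\frac{\delta\mathcal A_1}{\delta h(\tau)}\qquad\text{at }h=0.$$

The memory of the noise strength must thus be proportional to the memory of the friction.

If the relevant condition fails, the third cumulant of $\hat V$ breaks the symmetry at order $\sqrt\varepsilon$. This concerns the observed path, so no reversible Markovian embedding can reproduce these correlations. For example, let $a_{30}=0$ and let the noise strength respond linearly to past values. The process is then irreversible for both parities.

#### Derivation

For $n=3$ and $\ell=m=0$, Eq. (8) allows exactly one vertex with $k+l=3$. All others have type $(2,0)$, and each of these joins two legs into a factor $Q_2$. There are three connected possibilities.

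- A $(3,0)$ vertex absorbs all three external legs.
- A $(2,1)$ vertex absorbs two of them, and its new leg is joined to the third.
- A $(1,2)$ vertex absorbs one of them, and its new legs are joined to the other two, in two ways.

Under the transform in Eq. (15), a factor $r$ gives $\Delta_j/|\Delta_j|^2$. A factor $Q_2$ attached to a leg of delay $\tau$ gives $\sigma^2e^{-i\omega_j\tau}/|\Delta_j|^2$. Adding the three contributions gives Eq. (15).

Invariance means $Q_3(\boldsymbol t)=\chi Q_3(-\boldsymbol t)$. Since $Q_3$ is real, this is equivalent to $\Gamma=\chi\overline\Gamma$, the familiar bispectral test of reversibility [21].

Now fix $\omega_3=\omega$ and let $\omega_1\to\infty$. The transforms of finite measures are bounded, so

$$\frac{\Gamma}{\omega_1^2}\ \longrightarrow\ a_{30}\big[i\omega+\tilde\mu(\omega)\big]+\sigma^2\tilde a_{21}(\omega).$$

For $\chi=+1$, this limit must be real for every $\omega$. Large $\omega$ forces $a_{30}=0$. The sine transform of $a_{21}$ then vanishes, which gives Eq. (16).

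For $\chi=-1$, the cosine transform of $a_{30}\mu+\sigma^2a_{21}$ must vanish. A measure on $[0,\infty)$ is determined by its cosine transform, so this measure is zero. This gives Eq. (17). ∎

## VIII. Discussion

### A. Comparison with embedding approaches

The field master equation [4] makes the dynamics Markovian and leads quickly to the formal Gaussian limit. Our proof uses the forecast (4) instead. It needs neither a density on function space nor a complete set of eigenfunctions, and it does not require the memory to be a mixture of exponentials.

Kanazawa and Dechant [13] impose exact detailed balance on an extended system that includes random bath variables. Theorem 3 is complementary. It treats intensities that depend only on the observed history, and it tests them without choosing an embedding. It characterizes the symmetry of the leading non-Gaussian term, so its conditions are only necessary for exact reversibility.

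### B. Future issue 1: global behaviour

Theorem 1 describes the metastable state around one stable point, for initial histories and sources below a fixed size. By Sec. V D, local assumptions cannot determine the limit $t\to\infty$ at fixed $\varepsilon$. We have not optimized the constants or computed the exact escape rate.

### C. Future issue 2: marginal stability

We do not treat zeros of $\Delta$ on the imaginary axis. These include the case $\gamma=0$, and hence the long-time behaviour of the driftless price model of Ref. [4]. Under Eq. (2) the memory kernel may be non-integrable, but the correlation $Q_2$ is integrable. At marginal stability individual diagrams can diverge at long times, and a resummation may be needed.

## IX. Conclusion

We have extended the system-size expansion for general non-Markovian jump processes from a formal Gaussian limit to a controlled expansion at every order. Local analyticity and linear stability give factorially bounded coefficients and exponential accuracy over exponentially long times, with no decay rate required of the memory. The leading term is the GLE, with an optimal error bound. The first non-Gaussian term gives a test of time-reversal symmetry that is independent of any embedding.

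## Appendix A: Proof of Lemma 1

**Martingale bound.** Let $f$ be deterministic and bounded, and let $|\theta|\varepsilon\|f\|_\infty\le1/(2B)$. Assumption 1 and $e^y-1-y\le y^2e^{|y|}/2$ give, for $u\le\hat T$,

$$\varepsilon^{-1}\int\big(e^{\theta\varepsilon Yf(u)}-1-\theta\varepsilon Yf(u)\big)\,W[dY|\hat H_u]\le C\varepsilon\theta^2f(u)^2.$$

The exponential supermartingale then yields

$$\Big\langle e^{\theta\int f\,d\hat{\mathcal M}}\Big\rangle\le e^{C\varepsilon\theta^2\|f\|_{L^2}^2}.$$

Chernoff's inequality and integration of the tails give

$$\Big\|\int f\,d\hat{\mathcal M}\Big\|_q\le C\big(\sqrt{\varepsilon q}\,\|f\|_{L^2}+\varepsilon q\,\|f\|_\infty\big).\tag{A1}$$

**Moments.** For $u<\hat T$, Eq. (1) gives

$$|\mathcal A_1^\circ[\hat H_u]|\le b_{12}(|\hat H_u|)\le B^3\delta^2.$$

The last term of Eq. (4) is therefore at most $\rho B^3\delta^2=\delta/2$. Together with Eq. (A1), this shows that $\beta_q<\infty$.

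Next bound only one factor in $b_{12}(|\hat H_u|)$ by $\delta$, and use Eq. (5) for the other. By Minkowski's inequality, the same term has $q$-norm at most $\rho B^3\delta\,\beta_q=\beta_q/2$. Hence

$$\beta_q\le C_0\|\varphi\|_\infty+C\big(\sqrt{\varepsilon q}+\varepsilon q\big)+\beta_q/2,$$

which is the first claim.

**Exit time.** Define

$$\hat Z_t:=\int_{(0,t]}r(t-u)\,d\hat{\mathcal M}_u=\hat{\mathcal M}_t+\int_0^\infty r'(\tau)\,\hat{\mathcal M}_{t-\tau}\,d\tau.$$

If $\hat T\le T$, Eqs. (4) and (5) give $\delta<\delta/4+|\hat Z_{\hat T}|+\delta/2$. Thus $\sup_{t\le T}|\hat Z_t|>\delta/4$.

For $t\in[j,j+1]$,

$$\hat Z_t-\hat Z_j=\hat{\mathcal M}_t-\hat{\mathcal M}_j+\int_0^\infty r'(\tau)\big(\hat{\mathcal M}_{t-\tau}-\hat{\mathcal M}_{j-\tau}\big)\,d\tau.$$

Each increment is taken over an interval of length at most one. For $q\ge2$, the inequalities of Doob and Minkowski and Eq. (A1) give

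$$\Big\|\sup_{j\le t\le j+1}|\hat Z_t|\Big\|_q\le C\big(\sqrt{\varepsilon q}+\varepsilon q\big).$$

Take $q=c_1/\varepsilon$, with $c_1$ so small that the right-hand side is at most $\delta/(4e)$. By Markov's inequality, the supremum exceeds $\delta/4$ with probability at most $e^{-q}$. Summing over at most $T+1$ intervals proves the second claim. ∎

## Appendix B: Proof of Lemma 2

**Size of a diagram.** The number of absorbed legs is $K=\sum_jk_j=p+N$. The total number of legs is $\Lambda=n+\sum_jl_j=K+m$. Hence

$$\sum_j(k_j+l_j-2)=2K+m-n-2N=P-n.$$

Each summand is nonnegative and vanishes only for the type $(2,0)$. At most $p$ vertices have $k_j\ge2$, and at most $P$ have $k_j=1$. Therefore

$$N\le p+P\le\tfrac32P,\qquad K\le\Lambda\le2P,\qquad\sum_j(k_j+l_j)\le4P.$$

**Size of a value.** Fix all the delays. By acyclicity, some vertex $j$ has only open created legs. Since $x$ has been replaced by $1$, its time $s_j$ occurs only in the $k_j$ response factors of the legs that it absorbs. Bound one of these in $L^1$ and the others by their supremum. The integral over $s_j$ is then at most $\rho^{k_j}$.

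Remove this vertex and repeat. Integrating the delays last, we bound the value by

$$\frac{\rho^K}{N!}\prod_jk_j!\,B^{k_j+l_j}.$$

**Number of diagrams.** The list $(k_1,l_1+1,\dots,k_N,l_N+1)$ is a composition of an integer not exceeding $6P$. There are thus at most $2^{6P}$ choices of $N$ and the types. For given types, the absorbed sets can be chosen in at most $\Lambda^K/\prod_jk_j!$ ways. Moreover,

$$\frac{\Lambda^K}{N!}=p!\,\frac{\Lambda^p}{p!}\,\frac{\Lambda^N}{N!}\le p!\,e^{2\Lambda}\le p!\,e^{4P}.$$

Multiplying these bounds proves the lemma with $C_1=2^6e^4\rho^2B^4$. ∎

## References

1. R. Kubo, Rep. Prog. Phys. **29**, 255 (1966).
2. T. Brett and T. Galla, Phys. Rev. Lett. **110**, 250601 (2013).
3. G. K. Ocker, K. Josić, E. Shea-Brown and M. A. Buice, PLoS Comput. Biol. **13**, e1005583 (2017).
4. K. Kanazawa and D. Sornette, Phys. Rev. Research **6**, 023270 (2024); arXiv:2312.05475.
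5. N. G. van Kampen, *Stochastic Processes in Physics and Chemistry* (North-Holland, 1992).
6. T. G. Kurtz, J. Appl. Probab. **8**, 344 (1971); Stoch. Process. Appl. **6**, 223 (1978).
7. A. Prodhomme, *Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales*, arXiv:2010.06861.
8. N. Gast, L. Bortolussi and M. Tribastone, Perform. Eval. **129**, 60 (2019).
9. P. Thomas, C. Fleck, R. Grima and N. Popović, *System size expansion using Feynman rules and diagrams*, arXiv:1409.1439.
10. P. C. Martin, E. D. Siggia and H. A. Rose, Phys. Rev. A **8**, 423 (1973).
11. F. Gao and L. Zhu, Stoch. Process. Appl. **128**, 4051 (2018); arXiv:2301.07585.
12. Z. Agathe-Nerine, *Long-term stability of interacting Hawkes processes on random graphs*, arXiv:2207.13942.
13. K. Kanazawa and A. Dechant, *Stochastic thermodynamics for classical non-Markov jump processes*, arXiv:2506.04726.
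14. J. Zheng and Z. Lu, *The memory hidden in response fluctuations*, arXiv:2608.20328.
15. G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990).
16. F. Viens and J. Zhang, Ann. Appl. Probab. **29**, 3489 (2019).
17. H.-K. Hwang, European J. Combin. **19**, 329 (1998).
18. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XVI.3.
19. G. Weiss, J. Appl. Probab. **12**, 831 (1975).
20. H. Mori, Prog. Theor. Phys. **33**, 423 (1965).
21. D. R. Brillinger and M. Rosenblatt, in *Spectral Analysis of Time Series*, edited by B. Harris (Wiley, 1967).
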